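\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[subsection]{Remarks}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fL}{\mathfrak L}
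\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\fin}{^{\rm f}}

\begin{document}

\title[Conjugacy in non-split extended affine Lie algebras]{On conjugacy of toral subalgebras in non-split extended affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chevalley's conjugacy theorem has a relative version, due to Borel and Tits, in which split Cartan subalgebras are replaced by maximal split tori. For extended affine Lie algebras the analogue of Chevalley's theorem is known from the work of Chernousov, Neher, Pianzola and Yahorau.

We prove the analogue of the Borel--Tits theorem. In any form of any extended affine Lie algebra, over any field of characteristic $0$, the maximal toral subalgebras with finite-dimensional centralizer are conjugate. This is a special case of a conjugacy theorem in which the toral subalgebra need not be self-centralizing, the root spaces may be infinite-dimensional, and no invariant form is required. We also show that the root system of an extended affine Lie algebra remains an invariant when the tameness axiom is dropped.
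\end{abstract}

\maketitle

\section*{Introduction}

A finite-dimensional simple Lie algebra $\g$ over a field $k$ of characteristic $0$ need not have a split Cartan subalgebra. Its structure theory starts instead from a maximal \emph{toral} subalgebra $\mathfrak a$, where toral means ad-diagonalizable over $k$. By the theorem of Borel and Tits (\cite{BT}, see also \cite{Se}) all choices of $\mathfrak a$ are conjugate. The relative root system and the anisotropic kernel are therefore invariants of $\g$. For split $\g$ this is Chevalley's theorem.

For symmetrizable Kac--Moody algebras both statements have analogues. The split one is due to Peterson and Kac \cite{PK}, and the relative one belongs to the theory of almost split forms developed by Rousseau and his collaborators \cite{BBBR,BR1}. For extended affine Lie algebras (EALAs) the split statement says that two EALA structures $(E,H)$ and $(E,H')$ on the same Lie algebra are conjugate. Chernousov, Neher, Pianzola and Yahorau proved this for algebraically closed $k$ in the fgc case, that is, when the centreless core is finitely generated over its centroid \cite[Th.~7.6]{CNPY}. Their proof rests on the conjugacy theorem of Chernousov, Gille and Pianzola for loop reductive group schemes \cite{CGP}. The non-fgc case was settled by different methods in \cite{CNP1,CNP2}.

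This paper is about the relative statement. For a first example, take any central simple $\g$ and form
\[
 E=\g\ot k[t^{\pm1}]\oplus kc\oplus kd,\qquad T=\mathfrak a\ot 1\oplus kc\oplus kd .
\]
Here $T$ is a maximal toral subalgebra, but it is self-centralizing only if $\g$ is split. Forms of EALAs give such pairs in every nullity. Others come from Yoshii's division root-graded Lie algebras \cite{Yo} and Neher's affine reflection Lie algebras \cite[\S6]{N2}. Their coordinates can be crossed products over infinite-dimensional division algebras, so that the root spaces are infinite-dimensional.

Two axioms suffice for a conjugacy theorem. Let $T$ be a maximal toral subalgebra of a Lie algebra $E$. We say that $(E,T)$ is of \emph{division type} if
\begin{itemize}
\item[(D1)] the roots of $T$ generate a finitely generated subgroup of $T^*$;
\item[(D2)] there is a nilpotent ideal $C$ such that every locally ad-nilpotent root vector $e$ of $E/C$ lies in an $\lsl_2$-triple $(e,h+C,f)$, where $h\in T$ has finitely many eigenvalues on $E$.
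\end{itemize}
In (D2) a root vector is a nonzero element of any root space, the zero root included. Every EALA is of division type (Corollary~\ref{eala-div}). The \emph{rank} of a toral subalgebra is its dimension modulo the centre of $E$. Our main result is the following.

\begin{theorem}[Theorem~\ref{main}]\label{intro1}
Let $(E,T)$ be of division type. Every toral subalgebra of $E$ has rank at most $\rk T$, and every maximal toral subalgebra of rank $\rk T$ is conjugate to $T$ under $\Aut_k(E)$. In particular, if $(E,T')$ is also of division type, then $T$ and $T'$ are conjugate.
\end{theorem}

The conjugacy theorems of \cite{CNPY} and \cite{CNP2} are special cases in which $T$ is self-centralizing. The non-split case that motivates the theorem is this one.

\begin{theorem}[Theorem~\ref{forms}]\label{intro2}
Let $E$ be a Lie algebra over $k$ which admits an EALA structure over the algebraic closure of $k$. Any two maximal toral subalgebras of $E$ with finite-dimensional centralizer are conjugate under $\Aut_k(E)$.
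\end{theorem}

There is no restriction on the nullity, and no fgc assumption. The condition on the centralizer cannot be omitted \cite{Ya}. Nor can it be replaced, for arbitrary forms, by maximality of the rank (Example~\ref{circle}).

We also apply Theorem~\ref{intro1} to EALAs in the original sense of \cite{AABGP}, which need not be tame. Their root system is always an invariant, and conjugacy holds when the centralizer of the core is nilpotent (Corollary~\ref{nontame}). We do not know whether conjugacy holds without any condition on that centralizer.

The proof of Theorem~\ref{intro1} uses neither group schemes nor the classification of Lie tori. We order the group generated by the roots and complete $E$ to a Lie algebra $\wh E$ of formal series. Modulo $C$ this behaves like a semisimple Lie algebra over a field. We prove a fixed point theorem for it, which puts every toral subalgebra $U$ of $E/C$ into a minimal parabolic subalgebra (\S\ref{sec:fix}). A normal form argument then conjugates toral subalgebras of $E$ into $T$ inside $\wh E$ (\S\ref{sec:formal}). When the rank is maximal, the conjugating automorphism is forced to preserve $E$ (\S\ref{sec:conj}).

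Several ingredients have earlier sources. Iterated Laurent series are used in \cite{CGP}, and in \cite[\S5]{CNPY} they serve to write automorphisms as products of exponentials. Our fixed point is obtained, as in Borel's theorem, as the limit of an orbit. Properness of the flag variety is replaced by a computation with inner ideals, based on an identity of Kostrikin (see \cite{Be}). The normal form argument is the classical formal reduction of a regular singular connection (see \cite{BV}).

\medskip
\noindent{\bf Notation}: The field $k$ has characteristic $0$ and is otherwise arbitrary. Unadorned tensor products are over $k$, and $Z(M)$ is the centre of a Lie algebra $M$.

\section{Some general results}

In this section $M$ is a Lie algebra over $k$.

\subsection{Toral subalgebras}
A subalgebra $T\subset M$ is \emph{toral} if $M=\bigoplus_{a\in T^*}M_a$, where $M_a=\{x:[t,x]=a(t)x\text{ for all }t\in T\}$. The $a$ with $M_a\ne0$ are the \emph{roots}. We put $\rk T=\dim T/(T\cap Z(M))$. An element $x$ is of \emph{finite type} if $\ad x$ is diagonalizable over $k$ with finitely many eigenvalues. An eigenvector of such an $x$ for a nonzero eigenvalue is ad-nilpotent. The elements of finite type in $T$ form a subspace $T\fin$.

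Let $(e,h,f)$ be an $\lsl_2$-triple. Then $h$ is of finite type if and only if $e$ and $f$ are ad-nilpotent. In this case $M$ is a sum of finite-dimensional simple modules for the triple. So the eigenvalues of $h$ are integers, $\ad e$ is injective on the eigenspaces with negative eigenvalue, and its image contains those with positive eigenvalue. We use these facts without comment.

\subsection{Completions}
Suppose that $M=\bigoplus_{r\in\R}M^r$ is $\R$-graded. Its \emph{completion} $\wh M$ is the Lie algebra of series $\sum x^r$, $x^r\in M^r$, which have only finitely many nonzero terms below any given degree. The nonzero term of lowest degree is the \emph{leading term}. The subspaces $\wh M^{\ge r}$ define a complete Hausdorff topology. The closure of a graded subspace $V\subset M$ is denoted $\wh V$. A subspace which is finite-dimensional, or is concentrated in finitely many degrees, is discrete and hence closed.

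\begin{lemma}\label{lead}
Let $x\in\wh M$ have leading term $y$, of degree $r$, and let $W$ be a dense $\ad x$-stable subspace. Assume that $\ad x$ is locally nilpotent on $W$, or that $r\neq0$ and $\ad x$ is locally finite on $W$. Then $\ad y$ is locally nilpotent on $M$.
\end{lemma}

\begin{proof}
A homogeneous $w\ne0$ is the leading term of some $v\in W$. Suppose $(\ad y)^mw\ne0$ for all $m$. These are then the leading terms of the $(\ad x)^mv$. So the $(\ad x)^mv$ are nonzero, and they are linearly independent if $r\ne0$.
\end{proof}

\subsection{Division pairs}\label{divpair}
Let $\h$ be a finite-dimensional toral subalgebra of a Lie algebra $\g$, with a finite set $\Delta$ of nonzero roots. We call $(\g,\h)$ a \emph{division pair} if
\begin{itemize}
\item[(P1)] every $0\ne e\in\g_\al$, $\al\in\Delta$, lies in an $\lsl_2$-triple $(e,h,f)$ with $h\in\h$ and $f\in\g_{-\al}$;
\item[(P2)] no nonzero element of $\g_0$ is ad-nilpotent on $\g$.
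\end{itemize}
Then $Z(\g)=0$, so $\Delta$ spans $\h^*$. By $\lsl_2$-theory $\Delta$ is a root system, possibly empty, reducible or non-reduced, and the element $h$ in (P1) is the coroot $\al^\vee$. Moreover (P1) gives
\begin{equation}\label{onto}
 \g_\al=[\g_0,e].
\end{equation}
Given a positive system of $\Delta$, we write $\fn=\bigoplus_{\al>0}\g_\al$ and $\fb=\g_0\oplus\fn$.

\begin{lemma}\label{hensel}
Let $M$ be $\R$-graded and let $\h\subset M^0$ be a finite-dimensional toral subalgebra with finitely many roots. Assume that {\rm(P1)} and {\rm(P2)} hold for homogeneous elements of $M$. Then $(\wh M,\h)$ is a division pair. If the leading term of $e\in\wh M_\al$ has degree $0$, one can take $f\in\wh M^{\ge0}$ in {\rm(P1)}.
\end{lemma}

\begin{proof}
The leading term of an ad-nilpotent element is ad-nilpotent, which gives (P2). For (P1) write $e=e_0+e'$, with leading term $e_0\in M^r$ and $e'\in\wh M^{\ge r+\eps}$, $\eps>0$. Choose a triple $(e_0,h,f_0)$ with $f_0\in M^{-r}$. By \eqref{onto} for $e_0$ there is $y\in\wh M_0^{\ge\eps}$ with $[y,e_0]=-e'$. Then $\exp(\ad y)e\in e_0+\wh M^{\ge r+2\eps}$. Iterating, we obtain in the limit an automorphism $g$ of $\wh M$ which fixes $\h$, preserves the filtration and sends $e$ to $e_0$. Take $f=g^{-1}(f_0)$.
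\end{proof}

\begin{lemma}\label{inh}
In a division pair, every $x\in\g_0$ of finite type lies in $\h$.
\end{lemma}

\begin{proof}
By (P2) we have $[x,\g_0]=0$. Applying \eqref{onto} to an eigenvector $e$ of $\ad x$, we see that $x$ acts on $\g_\al$ by a scalar $c(\al)$. Since $[\g_\al,\g_{-\al}]\neq0$ we have $c(-\al)=-c(\al)$. After subtracting an element of $\h$ we may assume that $c$ vanishes on a base of $\Delta$. For a positive root $\be$ choose a simple root $\al$ with $\be(\al^\vee)>0$. Then $\g_\be=[\g_\al,\g_{\be-\al}]$, so $c(\be)=0$ by induction on the height. Thus $x\in Z(\g)=0$.
\end{proof}

\section{EALAs and pairs of division type}

\subsection{The division pair of $(E,T)$}\label{setup}
Let $(E,T)$ be of division type, with set of roots $\Psi$ and root group $Q=\Z\Psi$. Fix $C$ as in (D2) and put $\ol E=E/C$. By (D1) the rank of $T$ is finite, and by (D2) we have $Z(E)\subset C$. So the image $\h$ of $T\fin$ in $\ol E$ is finite-dimensional and has finitely many roots.

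A root vector of $\ol E$ which does not commute with $\h$ is ad-nilpotent. By (D2) it lies in an $\lsl_2$-triple with middle element in $\h$. The third element can be replaced by its component for the opposite root. A root vector commuting with $\h$ lies in no such triple, so that
\begin{equation}\label{aniso}
 \text{no root vector of $\ol E$ commuting with $\h$ is locally ad-nilpotent.}
\end{equation}
Choose an injective homomorphism $\xi\colon Q\to\R$ and give $E_a$ the degree $\xi(a)$. The nonzero homogeneous elements are then the root vectors. Let $\g=\wh E/\wh C$ be the completion of $\ol E$. By Lemma~\ref{hensel}, $(\g,\h)$ is a division pair.

The next lemma is a convenient way to verify (D2).

\begin{lemma}\label{crit}
Let $T$ be a toral subalgebra of a Lie algebra $E$, and let $\ft\subset T\fin$ be a subspace. Call a root anisotropic if it does not vanish on $\ft$. Assume that every root vector for an anisotropic root lies in an $\lsl_2$-triple with middle element in $\ft$. Let $E_c$ be the subalgebra generated by these vectors and $I$ its centralizer. Then $I$ is an ideal, and every locally ad-nilpotent root vector of $E/I$ belongs to an anisotropic root.
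\end{lemma}

\begin{proof}
The centralizer of $\ft$ normalizes $E_c$, so $E_c$ and $I$ are ideals. Also $I\cap E_a=0$ for anisotropic $a$. Let $x$ be a root vector which commutes with $\ft$ and is locally nilpotent on $E/I$. We must show $x\in I$.

Let $(e,h,f)\in E_a\times\ft\times E_{-a}$ be an $\lsl_2$-triple. Let $p$ and $q$ be maximal with $e'=(\ad x)^pe\ne0$ and $f'=(\ad x)^qf\neq0$. The vector $e'$ lies in a triple with middle element $h'\in\ft$, and $[h',f']=-2f'$. Hence $[e',f']\ne0$. On the other hand $\binom{p+q}{p}[e',f']=(\ad x)^{p+q}h$ and $[x,h]=0$. So $p=0$, and $x$ centralizes $E_c$.
\end{proof}

\subsection{Review: EALAs}\label{review}
We follow \cite[2.3]{CNPY}. An EALA is a pair $(E,H)$, where $E$ has a nondegenerate invariant symmetric form $(\cdot|\cdot)$ and $H\neq0$ is a finite-dimensional self-centralizing toral subalgebra, subject to the following axioms. The anisotropic roots, those with $(a|a)\ne0$, form a connected set and have locally ad-nilpotent root vectors. The isotropic roots generate a free abelian group $\Lambda$ of finite rank. Finally $E$ is \emph{tame}: the \emph{core} $E_c$, generated by the anisotropic root spaces, contains its centralizer.

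Let $t_a\in H$ correspond to $a\in H^*$ under the form, so that $[x,y]=(x|y)t_a$ for $x\in E_a$ and $y\in E_{-a}$. We need the following known facts.
\begin{itemize}
\item[(E1)] $\Psi$ is an extended affine root system. In particular it lies in finitely many cosets of $\Lambda$, it is orthogonal to $\Lambda$, and it contains $2\Lambda$ (\cite[Ch.~I, II]{AABGP}, \cite{N1}).
\item[(E2)] The root spaces are finite-dimensional, and one-dimensional for anisotropic roots \cite{N1}.
\item[(E3)] Every ideal of $E$ lies in $Z(E_c)$ or contains $E_c$ \cite[Prop.~3.1]{CNPY}.
\end{itemize}

\begin{corollary}\label{eala-div}
An EALA $(E,H)$ is of division type, with $C=Z(E_c)$ and $H\fin=H\cap E_c$.
\end{corollary}

\begin{proof}
The space $\ft=H\cap E_c$ is spanned by the $t_a$ with $a$ anisotropic. By (E1) it lies in $H\fin$, the two meanings of ``anisotropic'' agree, and (D1) holds. Lemma~\ref{crit} applies, and $I=Z(E_c)$ is abelian. Finally $\h$ is spanned by coroots, so $H\fin\subset E_c$.
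\end{proof}

In the same way Lemma~\ref{crit}, with $\ft$ the span of the coroots, covers the tame division affine reflection Lie algebras $(E,T)$ of \cite[\S6]{N2}, whenever $T$ is maximal toral and (D1) holds.

\section{A fixed point theorem}\label{sec:fix}

\subsection{Notation}\label{loop}
Let $(\g,\h)$ be a division pair. Call $y\in\g$ \emph{polar} if $y\in\sum_{\al(h)>0}\g_\al$ for some $h$ in the coroot lattice. Let $G$ be the group generated by the $\exp(\ad y)$ with $y$ polar.

Let $\Gamma$ be a subgroup of $\R$. Grade $\g\ot k[\Gamma]$ by $\Gamma$, with $\g$ in degree $0$, and let $\fG$ be its completion. By Lemma~\ref{hensel}, $(\fG,\h)$ is a division pair with the same root system. We write $\fN\subset\fB$ for the analogues of $\fn\subset\fb$. Put $\fG^+=\fG^{\ge0}$, and let $\rho\colon\fG^+\to\g$ be the homomorphism taking the term of degree $0$. Let $G^+$ be the group generated by the $\exp(\ad y)$ with polar $y\in\fG^+$. Then $\rho$ induces a homomorphism $G^+\to G$, also denoted $\rho$.

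The point of the next result is that the conjugating element lies in $G^+$, so that $\rho$ can be applied to it.

\begin{proposition}\label{iwasawa}
Let $u\in\fG$ be of finite type with integer eigenvalues. Then $g(u)\in\fB$ for some $g\in G^+$ and some positive system of $\Delta$.
\end{proposition}

\begin{proof}
For a subspace $V\subset\h^*$ put $\Delta_V=\Delta\cap V$, $\fL=\fG_0\oplus\bigoplus_{\al\in\Delta_V}\fG_\al$ and $\fL^+=\fL\cap\fG^+$. We prove the following by induction on $|\Delta_V|$. If $u\in\fL$, then a product of automorphisms $\exp(\ad y)$, with polar $y\in\fL^+$, moves $u$ into the sum of $\fG_0$ and the root spaces of a positive system of $\Delta_V$.

If $[u,\fL]=0$ then $u\in\fG_0$. Otherwise let $m\ne0$ be an eigenvalue of $\ad u$ on $\fL$ of largest absolute value, and let $x\in\fL$ be an eigenvector for $m$. After multiplying $x$ by a monomial of $k[\Gamma]$ we have $x\in\fL^+$ and $\rho(x)\ne0$.

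\smallskip
(I) \emph{We may assume that $\rho(x)$ has a nonzero component in $\g_\theta$, where $\theta$ is a root of maximal length in an irreducible component of $\Delta_V$.} Since $x$ is ad-nilpotent on $\fG$, so is $\rho(x)$ on $\g$. Hence $\rho(x)\notin\g_0$. Let $W$ be the span of the orbit of $\rho(x)$ under the group generated by the $\exp(\ad\g_\al)$, $\al\in\Delta_V$. It is stable under these $\ad\g_\al$, hence under the coroots of $\Delta_V$. So $W\cap\g_\al\ne0$ for some $\al\in\Delta_V$, and then $\al^\vee\in W$ by (P1). Some root $\theta$ of maximal length in the component of $\al$ has $\theta(\al^\vee)\ne0$. Thus $\g_\theta\subset W$, and some element of the orbit has a nonzero $\theta$-component.

\smallskip
Put $h=\theta^\vee$. Its eigenspaces give a grading $\fL=\bigoplus_{i=-2}^2\fL(i)$ with $\fL(\pm2)=\fG_{\pm\theta}$. Subscripts will denote components for this grading. By (I) and Lemma~\ref{hensel}, the element $e=x_2$ lies in an $\lsl_2$-triple $(e,h,f)$ of $\fL^+$. Let $X$ and $F$ be the restrictions of $\ad x$ and $\ad f$ to $\fL$, and put
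\[
 B=X^2\fL(-2),\qquad v=-\tfrac12X^2f\in B\cap\fL^+ .
\]

(II) \emph{The element $u$ acts on $B$ by the scalar $m$, the projection $B\to\fL(2)$ is injective, $v_2=e$, and $(\ad v)^2\fL\subset B$.} The choice of $m$ gives the first claim, and also $X^3=0$. For $y\in\fL(-2)$ we have $(X^2y)_2=(\ad e)^2y$, which gives the second and third claims. Now compare the coefficients of $s^4$ in
\[
 \big(\ad(\exp(sX)f)\big)^2=\exp(sX)\,F^2\exp(-sX).
\]
The result is Kostrikin's identity $(\ad X^2f)^2=X^2F^2X^2$. Since $F^2\fL\subset\fL(-2)$, the last claim follows.

\smallskip
(III) \emph{We may assume $[u,e]=me$.} The properties (II) persist when we apply $\exp(\ad y)$ to $u$, $v$ and $B$, with $y$ in $\fL(-1)$ or $\fL(-2)$. Since $\fL^+$ is a module for the triple, $\fL^+(1)=[e,\fL^+(-1)]$. Likewise $\fL^+(0)$ is the sum of $[e,\fL^+(-2)]$ and the centralizer of the triple in $\fL^+$. Using first some $y\in\fL^+(-1)$ and then some $y\in\fL^+(-2)$, we therefore reach
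\[
 v=e+v_0+v_{-1}+v_{-2},\qquad [v_0,e]=[v_0,f]=0 .
\]
Now $[v,h]=-2e+v_{-1}+2v_{-2}$. The components of $[v,[v,h]]\in B$ in degrees $2,1,0$ are
\[
 0,\qquad 3[e,v_{-1}],\qquad 4[e,v_{-2}] .
\]
By (II) this element of $B$ vanishes. Hence $v_{-1}=v_{-2}=0$. But then $-2e=[v,[v,f]]\in B$, so $[u,e]=me$.

\smallskip
(IV) Since $\ad e$ is injective in negative degrees, (III) gives $u=u_0+u_1+u_2$. A polynomial annihilating $\ad u$ on $\fG$ also annihilates $\ad u_0$. So the induction hypothesis applies to $u_0\in\fL(0)$ and the smaller system $\{\al\in\Delta_V:\al(h)=0\}$. The resulting automorphism fixes $h$ and hence preserves $\fL(1)+\fL(2)$. Adding the roots with $\al(h)>0$ to the resulting positive system completes the induction.
\end{proof}

\begin{theorem}\label{fix}
Let $(M,\h)$ be as in Lemma~{\rm\ref{hensel}}, and let $\g=\wh M$. Let $U$ be a finite-dimensional toral subalgebra of $M$. Let $x\in M$ be zero, or a root vector of $U$ which is locally ad-nilpotent on $M$. Then $g(U+kx)\subset\fb$ for some $g\in G$ and some positive system of $\Delta$.
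\end{theorem}

\begin{proof}
(I) \emph{The generic translate of $\h$.} Let $Q'$ be the group generated by the roots of $U$. Let $a\in Q'$ be the root of $x$, with $a=0$ if $x=0$. The group algebra $A=k[Q'\oplus\Z]$ has a basis of monomials $z^\be w^m$. Define an $A$-linear automorphism $\tau$ of the Lie algebra $M\ot A$ by
\[
 \tau(v)=z^\be\exp(w\ad x)v\qquad\text{for $v\in M$ in the $\be$-root space of $U$.}
\]
Define derivations of $A$ by $\pa_x=-\pa/\pa w$ if $x\neq 0$, and by
\[
 \pa_y(z^\be w^m)=-(\be+ma)(y)\,z^\be w^m\qquad(y\in U).
\]
For $y\in U\cup\{x\}$ the derivation $\ad y+\pa_y$ annihilates $\tau(M)$.

Choose a finitely generated subgroup $\Gamma\subset Q'\oplus\Z$ with $w\in k[\Gamma]$ and $\tau(\h)\subset M\ot k[\Gamma]$. It is torsion-free, so we can embed it in $\R$ in such a way that $w$ has negative degree. Form $\fG$ as in \ref{loop}. The $\pa_y$ extend termwise to derivations of $\fG$. They preserve the root spaces of $\h$ and map $\fG^+$ into $\ker\rho$.

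Consider the abelian subalgebra $\h'=\tau(\h)$ of $\fG$. Any polynomial relation among the operators $\ad h$, $h\in\h$, holds for the $\ad\tau(h)$ on $M\ot k[\Gamma]$. It then holds on $\fG$, because such a polynomial in the $\ad\tau(h)$ is a finite $k[\Gamma]$-linear combination of continuous operators of $\g$, and $M$ is dense in $\g$. Thus $\h'$ is toral in $\fG$, with roots among the $\al\circ\tau^{-1}$, $\al\in\Delta\cup\{0\}$. Fix $h$ in the coroot lattice with $\al(h)\ne0$ for all $\al\in\Delta$. Then $u=\tau(h)$ has the same centralizer in $\fG$ as $\h'$.

\smallskip
(II) \emph{For some $g\in G^+$ and some positive system, $g(\h')$ meets $h+\fN$.} By Proposition~\ref{iwasawa} we can arrange $g(u)\in u_0+\fN$ with $u_0\in\fG_0$. As before, $u_0$ is of finite type. Proceeding by height, we find a product $\nu$ of automorphisms $\exp(\ad y)$, $y\in\fN$, such that $\nu g(u)=u_0+n$ with $n\in\fN$ and $[u_0,n]=0$. Then $\ad n$ is both nilpotent and diagonalizable, so $n=0$. Hence $\h$ centralizes $\nu g(u)$, and therefore $\nu g(\h')$. Lemma~\ref{inh} gives $\nu g(\h')\subset\h$, with equality by dimension. So $\nu^{-1}(h)\in g(\h')\cap(h+\fN)$.

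\smallskip
(III) \emph{Passing to the limit.} Let $y\in U\cup\{x\}$. Checking on the generators of $G^+$, and using $\pa_y\fG^+\subset\ker\rho$, we find
\[
 g\circ(\ad y+\pa_y)\circ g^{-1}=\ad y'+\pa_y,\qquad y'\in\fG^+,\quad\rho(y')=\rho(g)(y).
\]
This derivation annihilates $g(\h')$, and so by (II) an element $h+n'$ with $n'\in\fN$. Thus $[y',h+n']=-\pa_yn'\in\fN$. But $\ad(h+n')$ is injective on $\fG/\fB$, since it is triangular with the nonzero diagonal entries $\al(h)$, $\al<0$. Hence $y'\in\fB$ and $\rho(g)(y)\in\fb$.
\end{proof}

\section{Conjugacy in the completion}\label{sec:formal}

In this section $(E,T)$ is of division type, and we use the notation of \ref{setup}. Put $C_{(0)}=E$, $C_{(1)}=C$ and $C_{(i+1)}=[C,C_{(i)}]$ for $i\ge1$. These are graded ideals, almost all zero. Let $\cA$ be the group of bicontinuous automorphisms of $\wh E$ which preserve each $\wh C_{(i)}$. It acts on $\g$.

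\begin{proposition}\label{normal}
Let $U$ be the image under an element of $\cA$ of a finite-dimensional toral subalgebra of $E$. Let $P$ be a graded subalgebra of $E$, and assume
\[
 U\subset\wh P\cap(\wh E^{\ge0}+\wh C).
\]
Then $g(U)\subset T$ for some $g\in\cA$ which is a limit of products of automorphisms $\exp(\ad y)$ with $y\in\wh P\cap(\wh E^{\ge0}+\wh C)$.
\end{proposition}

\begin{proof}
It suffices to move one element $t\in U$ into $T$. Indeed, we can then replace $P$ by the centralizer of that element in $P$, which is graded, and continue with the next element of a basis. By assumption, the eigenvectors of $\ad t$ in $\wh C_{(i)}$ span a dense subspace of it, for each $i$. Let $t_0\in P\cap E_0$ be the term of $t$ of degree $0$.

\smallskip
(I) \emph{$\ad t_0$ is diagonalizable on each $C_{(i)}/C_{(i+1)}$.} A homogeneous element $w\neq0$ of this quotient is the leading term of an element of its completion annihilated by $p(\ad t)$, where $p$ is a product of distinct linear factors. The terms of $t$ of negative degree lie in $C$ and act trivially. So $p(\ad t_0)w=0$.

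\smallskip
It follows that $\ad t_0$ is locally finite on $E$, with eigenvalues in $k$. Its semisimple part $s$ is a derivation, and $\ad t_0-s$ maps $C_{(i)}$ into $C_{(i+1)}$. Every $\ad t_0$-stable subspace is preserved by $s$, by the projections $\pi_c$ onto the eigenspaces of $s$, and by the operator which is $0$ on $\ker s$ and inverts $\ad t_0$ on $s(E)$. We extend these maps termwise to $\wh E$.

For $R>0$ put
\[
 F_r=\textstyle\sum_{i\ge0}\wh C_{(i)}^{\,\ge r-iR}\qquad(r\in\R).
\]
These subspaces are completions of graded subspaces, define the topology of $\wh E$, and satisfy $[F_r,F_{r'}]\subset F_{r+r'}$. Also $\ad t_0-s$ maps $F_r$ into $F_{r+R}$. We choose $R$ so large, and $0<\eps\le R$ so small, that $n=t-t_0\in F_\eps$.

\smallskip
(II) \emph{We may assume $s(n)=0$.} Suppose $n-\pi_0n\in F_r$ with $r\ge\eps$. Choose $y\in F_r\cap\wh P$ with $[t_0,y]=n-\pi_0n$. Then
\[
 \exp(\ad y)\,t\in t_0+\pi_0n+F_{r+\eps}.
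\]
We keep $t_0$ and repeat this with $r+\eps$ in place of $r$. The product of the automorphisms converges to an element of $\cA$, and $F_\eps\subset\wh E^{\ge0}+\wh C$.

\smallskip
(III) \emph{Now $t\in T$.} Since $s(t)=0$, the $\pi_c$ commute with $\ad t$. The operator $\ad t-s$ maps $F_r$ into $F_{r+\eps}$, so it has no nonzero eigenvalue. Let $[t,v]=bv$. Then $(\ad t-s)\pi_cv=(b-c)\pi_cv$, whence $\pi_cv=0$ for $c\ne b$. Thus $s(v)=bv$, and $\ad t=s$ by density. As $s(T)=0$, we get $t\in E_0$. As $s$ is diagonalizable on $E$, the subalgebra $T+kt$ is toral. By maximality $t\in T$.
\end{proof}

\begin{theorem}\label{formal}
Let $U$ be a finite-dimensional toral subalgebra of $E$. Let $x\in\ol E$ be zero, or a locally ad-nilpotent root vector of $U$. Then there are $g\in\cA$ and a positive system of $\Delta$ such that $g(U)\subset T$ and $g(x)\in\fn$.
\end{theorem}

\begin{proof}
A polar element of $\g$ lifts to a sum of eigenvectors in $\wh E$ of some element of $T\fin$, with positive integer eigenvalues. Such a lift is ad-nilpotent. So every element of $G$ lifts to $\cA$. By Theorem~\ref{fix} there are $g_1\in\cA$ and a positive system such that $g_1(x)$ and the image of $g_1(U)$ lie in $\fb$.

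Let $h\in T\fin$ map to an element of the coroot lattice which is positive on the positive roots. By $\lsl_2$-theory its eigenvalues on the $\ol E$-modules $C_{(i)}/C_{(i+1)}$, and hence on $E$, are integers. For $N\in\R$ consider
\[
 \xi_N\colon Q\to\R,\qquad\xi_N(a)=\xi(a)+Na(h).
\]
This map is injective for all but countably many $N$. Since $\xi_N-\xi$ is bounded on $\Psi$, replacing $\xi$ by $\xi_N$ changes neither $\wh E$ nor its topology.

Let $y$ run through $g_1(x)$ and the images in $\g$ of a basis of $g_1(U)$. Write $y=y_0+y_+\in\g_0\oplus\fn$. The replacement does not change the degrees in $y_0$, and for $N>0$ it raises those in $y_+$ by at least $N$. So we may assume that all terms of $y_+$ have positive degree, and that $y$ and $y_0$ have the same leading term if $y_0\ne0$. By \eqref{aniso} that leading term is not locally ad-nilpotent. Now apply Lemma~\ref{lead} with $W=g_1(\ol E)$. It gives $y_0=0$ for $y=g_1(x)$, and $y\in\g^{\ge0}$ for the other $y$.

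Hence Proposition~\ref{normal} applies to $g_1(U)$, with $P$ the preimage of $\ol E\cap\fb$. The automorphism it provides preserves the closed ideal $\fn$ of $\fb$.
\end{proof}

\section{The conjugacy theorem}\label{sec:conj}

We keep the notation of \S\ref{sec:formal}. It remains to decide when the automorphism of Theorem~\ref{formal} preserves $E$.

\begin{lemma}\label{alg}
Let $U$ be a toral subalgebra of $E$, and let $g\in\cA$ satisfy $g(U)\subset T$. For $b\in U^*$ put $\Psi(b)=\{a\in\Psi:a\circ g|_U=b\}$.
\begin{enumerate}[\rm(a)]
\item $g$ maps the $b$-root space of $U$ onto a dense subspace of the completion of $\bigoplus_{a\in\Psi(b)}E_a$. If this root space is finite-dimensional, then $\Psi(b)$ is finite.
\item If all $\Psi(b)$ are finite, then $g(E)=E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The completion in (a) is the $b$-eigenspace of $g(U)$ in $\wh E$. The termwise projection onto it is continuous, and it maps the dense subspace $g(E)$ onto the image of the $b$-root space. Since finite-dimensional subspaces are closed, (a) follows. If $\Psi(b)$ is finite, then $\bigoplus_{a\in\Psi(b)}E_a$ is discrete, so it equals that image. Summing over $b$ gives (b).
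\end{proof}

\begin{theorem}\label{main}
Let $(E,T)$ be of division type and let $U$ be a toral subalgebra of $E$.
\begin{enumerate}[\rm(a)]
\item $\rk U\le\rk T$.
\item There is $f\in\Aut_k(E)$ with $f(U)\subset T$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $\rk U=\rk T$;
\item $U$ is self-centralizing;
\item all root spaces of $U$ are finite-dimensional.
\end{enumerate}
If moreover $U$ is maximal toral, then $f(U)=T$.
\item If $(E,T')$ is also of division type, then $T'$ is conjugate to $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
The centre $Z=Z(E)$ lies in $T$. It is also the centre of $\wh E$, so $\cA$ preserves it. By Theorem~\ref{formal}, every finite-dimensional subspace of $U$ meeting $Z$ trivially embeds into $T/Z$. This proves (a). Applying the same theorem to a complement of $U\cap Z$ in $U$, we get $g\in\cA$ with $g(U)\subset T$.

For (b) we show that the sets $\Psi(b)$ are finite, and take $f=g|_E$. In case (i) we have $g(U)+Z=T$, so each $\Psi(b)$ has at most one element. In case (ii), Lemma~\ref{alg}(a) with $b=0$ shows that the closure of $g(U)$ contains $T$. As $g(U)\subset E_0$ is closed, $g(U)=T$ and we are in case (i). In case (iii) use Lemma~\ref{alg}(a). If $U$ is maximal, so is $f(U)$.

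For (c), apply (a) to both pairs. This gives $\rk T=\rk T'$, and (b) applies.
\end{proof}

Now consider EALAs in the sense of \cite[Ch.~I]{AABGP}. They are defined over $\mathbb C$ and need not be tame. They satisfy (E1), and by one of their axioms every isotropic root is a difference of two anisotropic roots.

\begin{corollary}\label{nontame}
Let $(E,H)$ and $(E,H')$ be EALAs in the sense of \cite{AABGP}. Then their root systems are isomorphic. If the centralizer $I$ of the core of $(E,H)$ is nilpotent, then $H$ and $H'$ are conjugate.
\end{corollary}

\begin{proof}
Lemma~\ref{crit} applies to $(E,H)$ as in Corollary~\ref{eala-div}. If $I$ is nilpotent, then $(E,H)$ is of division type, and we use Theorem~\ref{main}(b)(ii).

In general, the images of $H$ and $H'$ in $M=E/I$ are self-centralizing toral subalgebras. The first one is of division type, with $C=0$. So the two images are conjugate by some $f\in\Aut(M)$. For either structure, regard the roots of $M$ as roots of $E$, and call such a root $a$ \emph{visible} if $a([M_a,M_{-a}])\ne0$. Then $f$ matches the visible roots of the two structures.

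The visible roots are the anisotropic roots $a$ with $t_a\notin I$. If $t_a\in I$ and $(a|b)\ne0$, then $E_b\subset I$ and so $t_b\in I$. By connectedness, either all anisotropic roots are visible or none is. All are visible for $H$, and hence also for $H'$. Thus $f$ induces a linear bijection between the two sets of anisotropic roots, compatible with coroots. Finally, the isotropic roots are exactly the differences of anisotropic roots which vanish on all coroots. One inclusion is the axiom just recalled, and the other is $\lsl_2$-theory. So the isotropic roots correspond as well.
\end{proof}

\section{The conjugacy theorem for forms of EALAs}

Let $K$ be an algebraic closure of $k$, and write $V_K=V\ot K$. In this section $E$ is a Lie algebra over $k$ such that $E_K$ admits an EALA structure.

We will use the following theorem of Kempf \cite[Cor.~4.3]{Ke}. Let $\mathbf G$ be a connected reductive $k$-group acting linearly on a finite-dimensional $k$-space $V$, and let $v\in V$. If $0$ lies in the closure of the orbit of $v$, then some cocharacter $\lambda$ of $\mathbf G$ defined over $k$ satisfies $\lim_{c\to0}\lambda(c)v=0$.

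\begin{theorem}\label{forms}
Let $T$ be a maximal toral subalgebra of $E$ with finite-dimensional centralizer. Then $(E,T)$ is of division type. Consequently any two such subalgebras are conjugate, and they are exactly the maximal toral subalgebras of $E$ of largest rank.
\end{theorem}

\begin{proof}
The last sentence follows from the first assertion and Theorem~\ref{main}. By (E3), the core of $E_K$ and its centre are stable under all semilinear automorphisms. So they descend to ideals $E_c\supset C$ of $E$. Put $\ol E=E/C$ and $L=E_c/C$. Let $x\in\ol E_a$ be zero, or a locally ad-nilpotent root vector of $T$.

\smallskip
(I) \emph{There is an EALA structure $(E_K,H)$ with $T_K\subset H$ and $x\in\fn$. No nonzero element of $\Lambda$ vanishes on $T$.} Start with any EALA structure on $E_K$. Theorem~\ref{formal} gives $g\in\cA$ with $g(T_K)\subset H$ and $g(x)\in\fn$. By Lemma~\ref{alg}(a), only finitely many roots vanish on $g(T_K)$. Since $2\Lambda\subset\Psi$, no nonzero element of $\Lambda$ does. Since $\Psi$ lies in finitely many cosets of $\Lambda$, all the sets $\Psi(b)$ are finite. So $g$ preserves $E_K$, and we replace $H$ by $g^{-1}(H)$.

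\smallskip
Taking $x=0$, we see that (D1) holds, and by (E2) that the root spaces of $T$ are finite-dimensional. From now on $x\ne0$. By (I) it lies in $L$. Let $\h\subset L_K$ be the image of $H\fin$, with root system $\Delta$.

We will use the following observation twice. Suppose that a subalgebra of $L_K$ is the sum of $\h$ and the root spaces for a finite set $S=-S$ of anisotropic roots of $H$. Then it is reductive, with Cartan subalgebra $\h$. Indeed, its radical is $H$-stable and contains none of these one-dimensional root spaces. So the radical lies in $\h$ and is central.

\smallskip
(II) \emph{The root $a$ does not vanish on $T\fin$.} Let $\fm$ be the centralizer of $T$ in $L$. By (I) the observation applies to $\fm_K$. Choose a finite sum $V$ of root spaces of $T$ in $L$, such that $x\in V$ and every element of $\Delta$ is a weight of $\h$ on $V_K$. Then $\fm$ acts faithfully on $V$, and $\h$ acts as the Lie algebra of the torus $\Hom(\Z\Delta,\mathbf G_m)$. Hence $\fm$ is the Lie algebra of a connected reductive $k$-subgroup $\mathbf G\subset\mathbf{GL}(V)$.

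Since $x\in\fn$, the closure of its orbit contains $0$. Let $u\in\fm$ be the differential of the cocharacter given by Kempf's theorem. It has integer eigenvalues on $V$, and $x$ is a sum of eigenvectors with positive eigenvalues. Lift $u$ to $\tilde u\in E_c\cap E_0$.

Over $K$, a product of exponentials of anisotropic root vectors in $\fm_K$ moves $u$ into $\h$. The same product, taken in $E_K$, moves $\tilde u$ into $H\cap(E_c)_K=H\fin$. So $\tilde u$ is of finite type over $K$. Its nonzero eigenvalues all occur on $V_K$, so they are integers. Therefore $\tilde u$ is of finite type over $k$. By maximality $\tilde u\in T\fin$, and $a(\tilde u)>0$.

\smallskip
(III) \emph{$x$ lies in an $\lsl_2$-triple as in {\rm(D2)}.} By (II) the subalgebra $\fs=\bigoplus_{j\in\Z}L_{ja}$ is finite-dimensional. An isotropic root of $H$ vanishes on $T\fin$. If it restricts to $ja$, then $j=0$, and the root is $0$ by (I). So the observation applies to $\fs_K$, and $C_{\pm a}=0$.

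The element $x$ is ad-nilpotent and lies in $[\fs,\fs]$. By the graded form of the Jacobson--Morozov theorem there is $y\in L_{-a}$ such that $(x,[x,y],y)$ is an $\lsl_2$-triple. Since $C_{\pm a}=0$, the lifts $\tilde x\in E_a$ and $\tilde y\in E_{-a}$ give an $\lsl_2$-triple $(\tilde x,h,\tilde y)$ in $E$. By (II) both lifts are ad-nilpotent. So $h\in E_0$ is of finite type, and $h\in T\fin$ by maximality.
\end{proof}

Call $E$ \emph{almost split} if it has a subalgebra $T$ as in Theorem~\ref{forms}. The roots of $T$ with their multiplicities, and the centralizer $E_0$, are then invariants of $E$. By a \emph{Cartan subalgebra} of $E$ we mean a subalgebra $H$ such that $(E_K,H_K)$ is an EALA. It is \emph{maximally split} if it contains a toral subalgebra of rank $\rk T$. For almost split real Kac--Moody algebras the last statement below is found in \cite{BR1}.

\begin{corollary}\label{cartan}
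Let $E$ be almost split. The maximally split Cartan subalgebras of $E$ are exactly the conjugates of the Cartan subalgebras of the finite-dimensional reductive Lie algebra $E_0$. If $k=\R$, they are all conjugate.
\end{corollary}

\begin{proof}
By step (I) above, $(E_0)_K$ is the sum of $H$ and finitely many anisotropic root spaces. So it is reductive, by the argument of the observation. Its Cartan subalgebras are conjugate to $H$ by products of exponentials of anisotropic root vectors, and these act on $E_K$. Hence Cartan subalgebras of $E_0$ are Cartan subalgebras of $E$, and they contain $T$. Conversely, a maximally split Cartan subalgebra contains $Z(E)$. By Theorem~\ref{main} it has a conjugate containing $T$, which is then a Cartan subalgebra of $E_0$.

Let $k=\R$. The root spaces of $T$ are finite-dimensional $E_0$-modules, so a toral subalgebra of $[E_0,E_0]$ is toral in $E$. By maximality of $T$ it is zero. Thus $[E_0,E_0]$ is compact, and the Cartan subalgebras of $E_0$ are conjugate under the group generated by the $\exp(\ad y)$, $y\in E_0$. These exponentials converge on each root space and define automorphisms of $E$.
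\end{proof}

The conclusion about toral subalgebras of largest rank can fail for forms which are not almost split. This was observed for affine algebras in \cite{BR2}. Here is an explicit instance.

\begin{example}\label{circle}
Let $A=\R[\cos\theta,\sin\theta]$, and let $E=\lsl_3(A)\oplus\R c\oplus\R d$ with $d=d/d\theta$ be the corresponding real form of the affine algebra $A_2^{(1)}$. Suppose that $y\in\lambda d+[E,E]$ is ad-diagonalizable over $\R$. Let $v\in\lsl_3(A)$ be an eigenvector modulo $c$, with eigenvalue $\mu$. On the span of $\cos\theta\cdot v$ and $\sin\theta\cdot v$ the eigenvalues of $y$ are $\mu\pm i\lambda$. Hence $\lambda=0$. So toral subalgebras of $E$ lie in $[E,E]$ and have rank at most $2$.

Let $\mathfrak a$ be the diagonal subalgebra of $\lsl_3(\R)$, and let $r$ be the rotation by $\theta/2$ in the first two coordinates. The subalgebras
\[
 U_1=\mathfrak a\oplus\R c,\qquad U_2=r\mathfrak ar^{-1}\oplus\R c
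\]
lie in $E$. They become conjugate after adjoining $\cos(\theta/2)$ and $\sin(\theta/2)$ to $A$, so both are toral of rank $2$. The root spaces of $U_1$ in $\lsl_3(A)$ are free $A$-modules. Among those of $U_2$ is the module of sections of the M\"obius bundle, which is not free. An automorphism of $E$ induces an automorphism of $\lsl_3(A)$ which is semilinear over the centroid $A$. So $U_1$ and $U_2$ are not conjugate.
\end{example}

\begin{remarks}
(a) The form $E$ is almost split whenever it has a Cartan subalgebra $H$ whose isotropic roots are fixed by the Galois group. To see this, choose a Galois-stable complement $W$ of $\Q\Lambda$ in $\Q\Psi$, and let $U\subset H$ be the annihilator of $W$. All roots take values in $k$ on $U$, so $U$ is toral. Since $H_K=(H_K)\fin+U_K$, no nonzero element of $\Lambda$ vanishes on $U$. Hence the centralizer of $U$ is finite-dimensional, and we can take for $T$ any maximal toral subalgebra containing $U$.

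(b) The automorphism $f$ of Theorem~\ref{main} is a limit of products of exponentials of inner derivations of $\wh E$. It therefore fixes $Z(E)$ pointwise and stabilizes every ideal of $E$.
\end{remarks}

\begin{thebibliography}{AABGP}

\bibitem[AABGP]{AABGP} B.~Allison, S.~Azam, S.~Berman, Y.~Gao and A.~Pianzola, \emph{Extended affine Lie algebras and their root systems}, Mem. Amer. Math. Soc. \textbf{126} (1997), no.~603.

\bibitem[BV]{BV} D.~Babbitt and V.~S.~Varadarajan, \emph{Formal reduction theory of meromorphic differential equations: a group theoretic view}, Pacific J. Math. \textbf{109} (1983), 1--80.

\bibitem[BBBR]{BBBR} V.~Back-Valente, N.~Bardy-Panse, H.~Ben Messaoud and G.~Rousseau, \emph{Formes presque-d\'eploy\'ees des alg\`ebres de Kac--Moody: classification et racines relatives}, J. Algebra \textbf{171} (1995), 43--96.

\bibitem[Be]{Be} G.~Benkart, \emph{On inner ideals and ad-nilpotent elements of Lie algebras}, Trans. Amer. Math. Soc. \textbf{232} (1977), 61--81.

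\bibitem[BR1]{BR1} H.~Ben Messaoud and G.~Rousseau, \emph{Sous-alg\`ebres de Cartan des alg\`ebres de Kac--Moody r\'eelles presque d\'eploy\'ees}, J. Math. Soc. Japan \textbf{58} (2006), 1009--1030.

\bibitem[BR2]{BR2} H.~Ben Messaoud and G.~Rousseau, \emph{Sous-alg\`ebres de Cartan des alg\`ebres de Kac--Moody affines r\'eelles presque compactes}, J. Lie Theory \textbf{17} (2007), 1--25.

\bibitem[BT]{BT} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem[CGP]{CGP} V.~Chernousov, P.~Gille and A.~Pianzola, \emph{Conjugacy theorems for loop reductive group schemes and Lie algebras}, Bull. Math. Sci. \textbf{4} (2014), 281--324.

\bibitem[CNP1]{CNP1} V.~Chernousov, E.~Neher and A.~Pianzola, \emph{On conjugacy of Cartan subalgebras in non-fgc Lie tori}, Transform. Groups \textbf{21} (2016), 1003--1037.

\bibitem[CNP2]{CNP2} V.~Chernousov, E.~Neher and A.~Pianzola, \emph{Conjugacy of Cartan subalgebras in EALAs with a non-fgc centreless core}, Trans. Moscow Math. Soc. \textbf{78} (2017), 235--256.

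\bibitem[CNPY]{CNPY} V.~Chernousov, E.~Neher, A.~Pianzola and U.~Yahorau, \emph{On conjugacy of Cartan subalgebras in extended affine Lie algebras}, Adv. Math. \textbf{290} (2016), 260--292; arXiv:1602.07759.

\bibitem[Ke]{Ke} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[N1]{N1} E.~Neher, \emph{Extended affine Lie algebras}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{26} (2004), 90--96.

\bibitem[N2]{N2} E.~Neher, \emph{Extended affine Lie algebras and other generalizations of affine Lie algebras -- a survey}, in: Developments and trends in infinite-dimensional Lie theory, Progr. Math. \textbf{288}, Birkh\"auser, 2011, 53--126.

\bibitem[PK]{PK} D.~Peterson and V.~Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{80} (1983), 1778--1782.

\bibitem[Se]{Se} G.~Seligman, \emph{Rational methods in Lie algebras}, Marcel Dekker, 1976.

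\bibitem[Ya]{Ya} U.~Yahorau, \emph{Counterexample to conjugacy of maximal abelian diagonalizable subalgebras in extended affine Lie algebras}, arXiv:1409.4444.

\bibitem[Yo]{Yo} Y.~Yoshii, \emph{Root-graded Lie algebras with compatible grading}, Comm. Algebra \textbf{29} (2001), 3365--3391.

\end{thebibliography}

\end{document}
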